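\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\mbox{\rm Tot.\,Var.}}

\begin{document}

\title{A Short Proof of the Instability of the Godunov Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan, Jenssen and Baiti found a strictly hyperbolic $2\times2$ system
for which the Godunov scheme generates a total variation of at least
$c\ln T$ in $T$ time steps, while the variation of the exact solution stays
bounded. We give a short proof of their result. By averaging over the
translates of the grid and testing against one oscillating function, we
isolate the resonant part of the numerical solution. Its size follows
from dominated convergence and the central limit theorem, with no
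higher order expansions. An explicit choice of the fluxes works for
arbitrarily weak shocks.
\end{abstract}

\section{Introduction}\label{intro}

Let
\[
w_t+F(w)_x=0
\]
be a strictly hyperbolic system of conservation laws in one space variable.
When the data have small total variation, uniform BV bounds are known for the
Glimm scheme \cite{Glimm}, for front tracking \cite{Book}, for vanishing
viscosity \cite{BB} and for the semidiscrete upwind scheme \cite{Bianchini}.
For the fully discrete scheme of Godunov \cite{Godunov} they hold when the
shock curves are straight lines \cite{LT,BJ}.

Serre \cite{Serre} pointed out an obstruction in the general case: discrete
shock profiles need not vary continuously in BV with their speed. An example
was worked out in \cite{BBJ}. Bressan, Jenssen and Baiti \cite{BJB} then proved
that {\sl the Godunov scheme admits no a priori BV bound}, because a shock
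with nearly rational speed resonates with the grid. The
survey \cite{Survey} describes the present state of the convergence problem.
Our purpose is to give a simpler proof of the result of \cite{BJB}.

The example is the triangular system
\begin{equation}\label{system}
u_t+f(u)_x=0,\qquad v_t+\lambda v_x+g(u)_x=0,\qquad
f(u)=\ln(\nu+\mu e^u),
\end{equation}
where $0<\lambda<\mu<1$, $\nu=1-\mu$, and $g$ is smooth. All our solutions
satisfy $u\geq0$. In this region $\lambda<f'(u)<1$ and $f''(u)>0$, so the system
is strictly hyperbolic and the CFL condition holds for $\Delta t=\Delta x=1$.
With these steps the Godunov scheme reads
\begin{align}
u^{n+1}_j&=u^n_j-f(u^n_j)+f(u^n_{j-1}),\label{uscheme}\\
v^{n+1}_j&=(1-\lambda)v^n_j+\lambda v^n_{j-1}-g(u^n_j)+g(u^n_{j-1}),
\label{vscheme}
\end{align}
and the initial values are the averages of the data over the cells $[j-1,j]$.

Fix $b>0$. The shock with left state $u=b$ and right state $u=0$ has speed
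$\sigma$ and discrete profile $\Phi$ given by
\[
\sigma=\frac{f(b)}{b}\in\,]\mu,1[\,,\qquad
\Phi(y)=\ln\frac{1+e^{-b(y-1)}}{1+e^{-by}}\,.
\]
Resonance is expressed by the following hypothesis.

\medskip\noindent
{\bf Assumption (R):} {\em There is an integer $m\neq0$ such that
$m\sigma\in\Z$ and}
\[
\widehat g:=\int_\R (g\circ\Phi)'(y)\,e^{2\pi i my}\,dy\neq0 .
\]
As shown in Section \ref{remarks}, this is Assumption (A) of \cite{BJB} in
Fourier form, and for $g(u)=e^u$ it holds whenever $\sigma$ is rational.
The theorem below collects the estimate of \cite[Section 5]{BJB}, where
$\lambda=1/2$, and the properties of the data listed in \cite[Section 6]{BJB}.

\begin{theorem}\label{main}
Assume {\rm(R)}. There exist $c,C>0$ and, for each large integer $T$, a smooth
function $\phi_T$ on $]-\infty,0]$ such that the initial data
\begin{equation}\label{data}
u(0,x)=\begin{cases}b+\phi_T(x)&\text{if }x<0,\\ 0&\text{if }x>0,\end{cases}
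\qquad\qquad v(0,x)=0
\end{equation}
have the following properties.
\begin{enumerate}
\item[\rm(i)] As $T\to\infty$, $\TV\{\phi_T\}\to0$ and
$\|\phi_T\|_{\mathcal C^k}\to0$ for every $k\geq0$.
\item[\rm(ii)] The entropy solution of \eqref{system} has total variation at
most $C$ at all times $t\geq0$.
\item[\rm(iii)] With $X_T=\sigma T+2\sqrt T$, the Godunov approximation satisfies
\[
\sum_{j:\ \sqrt T\,\leq\, X_T-j\,\leq\, T/2}|v^T_j-v^T_{j-1}|\ \geq\ c\ln T .
\]
\end{enumerate}
\end{theorem}

The proof in \cite{BJB} computes each increment $v^T_j-v^T_{j-1}$ up to an error
summable in $j$. It requires a high order expansion of the level curves of $u$,
a refined local limit theorem, and a series of comparisons between sums and
heat kernel integrals, through which the non-resonant terms are seen to cancel.
We know of no other proof. We keep the system, the shock path and the
superposition of exponentials used in \cite{BJB}, but replace the pointwise
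analysis by two observations.

First, if $x$ is allowed to be real in both equations of the scheme, then the
integral of $|v(x)-v(x-1)|$ is the mean of the total variation over all
translates of the grid. This integral can be tested against a function of
frequency $2\pi m$, which sees only the resonant term. Second, in this pairing
the source acting $s$ steps before the final time contributes $O(1/s)$.
Errors of size $o(1/s)$ do not affect a logarithmic lower bound, so only
leading order limits are needed.

Section \ref{source} explains the resonance informally. In Section
\ref{special} we write down the first component, and in Section \ref{variation}
we prove the logarithmic bound. These two sections and a brief appendix contain
the whole proof of the instability. Section \ref{jump} brings the data into the
form \eqref{data} and estimates the exact solution. Section \ref{remarks} deals
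with Assumption (R), small data and ${\bf L}^1$ instability.

\section{A moving source on the grid}\label{source}

We recall the mechanism found in \cite{BJB}. This discussion is formal and
serves only to motivate the choices made later.

A shock moving along $x=\gamma(t)$ acts as a source in \eqref{vscheme}.
The way it is sampled by the grid depends on $\gamma(n)$ modulo $1$, and the
$m$-th harmonic of this dependence has phase $2\pi m\gamma(n)$. If
$\dot\gamma=\sigma+\varepsilon$ and $m\sigma\in\Z$, the phase advances by only
$2\pi m\varepsilon$ per step. The shock then leaves behind a wave train whose
wave number is of order $\varepsilon$. The increments of $v$ involve two
differences of $g(u)$, and numerical diffusion damps the wave. After $s$ steps,
what was emitted in one step thus accounts for a variation of order
$\varepsilon^2e^{-c\varepsilon^2s}$. The choice $\varepsilon=s^{-1/2}$ makes
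this comparable to $1/s$, whose sum diverges.

Accordingly, we work on the time interval $[-T,0]$ and place the shock at time
$-s$ near the point
\begin{equation}\label{gamma}
\gamma_s:=-\sigma s-2\sqrt s .
\end{equation}
The wave emitted at that time has phase $-4\pi m\sqrt s$. It is carried with
speed $\lambda$ and reaches $x\approx-(\sigma-\lambda)s$ at time $0$.
The test function \eqref{psi} below is designed to cancel this phase.

\section{Special solutions}\label{special}

From now on $T$ is a large integer, and constants do not depend on $T$. A limit
as $T\to\infty$ is uniform over a range of $s$ if it holds along every sequence
of pairs $(T,s)$ in that range with $T\to\infty$.

\subsection{Lax's transformation}

The following observation is due to Lax \cite{Lax}.

\begin{lemma}\label{lax}
If $z>0$ solves
\begin{equation}\label{linear}
z(t+1,x)=\mu z(t,x-1)+\nu z(t,x),
\end{equation}
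then $U(t,x)=\ln z(t,x-1)-\ln z(t,x)$ solves
\[
U(t+1,x)=U(t,x)-f(U(t,x))+f(U(t,x-1)).
\]
\end{lemma}

\begin{proof}
Equation \eqref{linear} says that $\ln z(t+1,x)=\ln z(t,x)+f(U(t,x))$.
Subtract this from the same identity at $x-1$.
\end{proof}

Every exponential $e^{-px+f(p)t}$ solves \eqref{linear}. In particular,
$z=1+e^{-b(x-\sigma t)}$ yields the traveling wave $\Phi(x-\sigma t)$, which
decreases from $b$ to $0$.

\subsection{An accelerating shock}

Set $R=\sqrt{\ln T}$. The quotient $f(p)/p$ increases strictly from $\mu$ to $1$
as $p$ ranges over $]0,\infty[$. Hence for $r\geq R$ we can define $b_r$ by
$f(b_r)=(\sigma+1/r)\,b_r$. Then $b<b_r\leq b_R$, and $b_R\to b$ as $T\to\infty$.
We assume $b_R\leq b+1$ and put
\begin{gather}
Z(t,x)=\sqrt{\frac b\pi}\int_R^\infty
\exp\Big\{-b_r\Big[x-\Big(\sigma+\frac1r\Big)t+r\Big]\Big\}\frac{dr}{\sqrt r}\,,
\label{Z}\\
U(t,x)=\ln\frac{1+Z(t,x-1)}{1+Z(t,x)}\,.\notag
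\end{gather}
Apart from a constant factor and the limits of integration, \eqref{Z} is the
superposition introduced in \cite[Section 4]{BJB}. Both $Z$ and $1+Z$ solve
\eqref{linear}, so Lemma \ref{lax} applies to $U$.

The quantity $(-1)^k\partial_x^k\ln Z$ is the $k$-th cumulant of $b_r$ for the
probability measure proportional to the integrand in \eqref{Z}. Therefore
\begin{equation}\label{cumulants}
b\leq-\partial_x\ln Z\leq b_R,\qquad \partial_x^2\ln Z\geq0,\qquad
|\partial_x^k\ln Z|\leq C_k(b_R-b)^k\quad(k\geq2).
\end{equation}
It follows that $\ln(1+Z)$ is convex in $x$, with slope in $[-b_R,0]$. Thus
$U$ is nonincreasing in $x$ and $0\leq U\leq b_R$. In particular the functions
\[
G_s(x):=\partial_x\, g(U(-s,x))
\]
are bounded in ${\bf L}^1(\R)$, uniformly in $s$ and $T$.

\begin{lemma}\label{profile}
As $T\to\infty$, uniformly for $s\geq\sqrt T$, one has
$Z(-s,\gamma_s+y)\to e^{-by}$ for each $y$, and
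\[
G_s(\gamma_s+\cdot\,)\to(g\circ\Phi)'\quad\text{in }{\bf L}^1(\R).
\]
\end{lemma}

\begin{proof}
At $(t,x)=(-s,\gamma_s+y)$ the square bracket in \eqref{Z} equals $y+\xi^2$,
where $\xi=(r-\sqrt s)/\sqrt r$. Taking $\xi$ as the new variable (the classical
Cauchy--Schl\"omilch substitution), we get
\[
Z(-s,\gamma_s+y)=\sqrt{\frac b\pi}\int_{(R-\sqrt s)/\sqrt R}^\infty
e^{-b_r(y+\xi^2)}\,\frac{2\,d\xi}{1+\sqrt s/r}\,.
\]
The lower limit tends to $-\infty$. For fixed $\xi$ we have $b_r\to b$ and
$\sqrt s/r=1-\xi/\sqrt r\to1$, because $r\geq R\to\infty$. The integrand is at
most $2e^{(b+1)|y|}e^{-b\xi^2}$, so the limit is $e^{-by}$ by dominated
convergence. With an extra factor $-b_r$, the same argument gives
$Z_x(-s,\gamma_s+y)\to-be^{-by}$.

Consequently $U(-s,\gamma_s+y)\to\Phi(y)$ and $U_x(-s,\gamma_s+y)\to\Phi'(y)$
for each $y$. Since $U_x\leq0$ and $\int|U_x|\,dx\leq b_R\to b=\int|\Phi'|\,dy$,
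Scheff\'e's lemma shows that the derivatives converge in ${\bf L}^1$.
The factor $g'(U)$ is bounded and converges pointwise to $g'(\Phi)$, and the
conclusion follows.
\end{proof}

\section{Estimates on the total variation}\label{variation}

Let $Dh(x)=h(x)-h(x-1)$ and $P=I-\lambda D$. For $x\in\R$ and integer times
$-T\leq t\leq0$, define $V$ by
\[
V(t+1,\cdot)=PV(t,\cdot)-Dg(U(t,\cdot)),\qquad V(-T,\cdot)=0 .
\]
The restriction of $(U,V)$ to any grid $x\in\theta+\Z$ solves
\eqref{uscheme}--\eqref{vscheme}. The increments at the final time are
\begin{equation}\label{duhamel}
W:=DV(0,\cdot)=-\sum_{s=1}^TP^{s-1}D^2g(U(-s,\cdot)).
\end{equation}
We write $P^{s-1}D^2h(x)=\sum_kA^s_k\,h(x-k)$. The two facts we need about this
kernel are in Lemma \ref{kernel} of the appendix. The first is
\begin{equation}\label{kernelbound}
\sum_k|A^s_k|\leq C/s .
\end{equation}

Set $\beta=\sigma-\lambda\in\,]0,1[$. Choose a smooth cutoff $0\leq\eta\leq1$,
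supported in $I_T:=[-T/3,-2\sqrt T]$ and equal to $1$ on $[-T/4,-3\sqrt T]$,
with $|\eta'|\leq CT^{-1/2}$ and $|\eta''|\leq CT^{-1}$. Define
\begin{equation}\label{psi}
\psi(x)=\eta(x)\exp\big\{4\pi i m\sqrt{|x|/\beta}\,\big\},\qquad
\Psi_s(x)=\sum_kA^s_k\,\psi(x+k).
\end{equation}
Then $|\psi|\leq1$, $|\psi'|\leq CT^{-1/4}$ and $|\psi''|\leq CT^{-1/2}$.
Since $\Psi_s$ is an average of second differences of $\psi$, these bounds and
\eqref{kernelbound} give
\begin{equation}\label{Psibound}
|\Psi_s(x)|\leq C\min\{s^{-1},\,T^{-1/2}\}\qquad\text{for all }x .
\end{equation}

\begin{lemma}\label{phase}
There is a constant $\Lambda\neq0$ such that, for each $y$,
\[
s\,e^{2\pi i m\gamma_s}\,\Psi_s(\gamma_s+y)\to\Lambda\qquad\text{as }T\to\infty,
\]
uniformly for integers $s$ with $4\sqrt T/\beta\leq s\leq T/5$.
\end{lemma}

\begin{proof}
Let $a=\sqrt{\lambda(1-\lambda)}$ and write $k=\lambda(s+1)+a\sqrt{s+1}\,\xi_k$.
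As long as $\xi_k$ stays in a bounded set, the point $x=\gamma_s+y+k$ satisfies
\[
-x=\beta s+(2-a\xi_k)\sqrt s+O(1).
\]
For large $T$ we thus have $\eta(x)=1$ and
\[
\sqrt{|x|/\beta}=\sqrt s+\frac{2-a\xi_k}{2\beta}+o(1).
\]
On the other hand $e^{2\pi i m\gamma_s}=e^{-4\pi i m\sqrt s}$, because $m\sigma s$
is an integer. Hence
\[
e^{2\pi i m\gamma_s}\psi(\gamma_s+y+k)=e^{4\pi i m/\beta}e^{-i\omega\xi_k}+o(1),
\qquad \omega:=2\pi ma/\beta\neq0 .
\]
Lemma \ref{kernel} now gives the result, with
$\Lambda=-a^{-2}\omega^2e^{-\omega^2/2}e^{4\pi i m/\beta}$.
\end{proof}

\begin{lemma}\label{lower}
There is $c_0>0$ such that, for every large $T$, some $\theta\in[0,1[$ satisfies
\[
\sum_{x\in(\theta+\Z)\cap I_T}|W(x)|\geq c_0\ln T .
\]
\end{lemma}

\begin{proof}
Let $\chi(x)=e^{2\pi i mx}\psi(x)$. Integrate by parts in \eqref{duhamel} and use
that $e^{2\pi i mx}$ has period $1$. This gives
\[
\int W\chi'\,dx=\sum_{s=1}^TJ_s,\qquad
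J_s:=\int G_s(x)\,e^{2\pi i mx}\,\Psi_s(x)\,dx .
\]
Substituting $x=\gamma_s+y$, we find
\[
sJ_s=\int G_s(\gamma_s+y)\,e^{2\pi i my}
\Big[s\,e^{2\pi i m\gamma_s}\Psi_s(\gamma_s+y)\Big]dy .
\]
The first factor converges in ${\bf L}^1$ by Lemma \ref{profile}. The bracket is
bounded by \eqref{Psibound} and converges pointwise by Lemma \ref{phase}.
Therefore $sJ_s\to\Lambda\widehat g$, uniformly for
$4\sqrt T/\beta\leq s\leq T/5$. By \eqref{Psibound}, the remaining values of $s$
contribute $O(1)$ in total. We conclude that
\[
\int W\chi'\,dx=\Big(\tfrac12\Lambda\widehat g+o(1)\Big)\ln T .
\]
Here $\Lambda\widehat g\neq0$ by (R), while $\chi'$ is supported in $I_T$ and
bounded uniformly in $T$. So, for some $c_0>0$,
\[
c_0\ln T\leq\int_{I_T}|W|\,dx=\int_0^1\sum_{x\in(\theta+\Z)\cap I_T}|W(x)|\,d\theta ,
\]
and the lemma follows.
\end{proof}

The instability is now proved. On the grid $\theta+\Z$, the pair $(U,V)$ is a
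Godunov solution whose variation is at most $b_R$ at time $-T$ and at least
$c_0\ln T$ at time $0$.

\section{Initial data with a single jump}\label{jump}

\subsection{The discrete solution}

We replace the smooth profile $U(-T,\cdot)$ by data of the form \eqref{data}.
Scalar discrete shocks are known to be stable \cite{Jennings}, and here the
necessary estimate can be read off from \eqref{linear}.

Take $\theta$ from Lemma \ref{lower}, and let $x_0$ be the smallest point of
$\theta+\Z$ with $Z(-T,x_0)\leq1$. By \eqref{cumulants} and Lemma \ref{profile},
\[
h:=-\ln Z(-T,x_0)\in[0,b_R],\qquad x_0=\gamma_T+O(1)=-X_T+O(1).
\]
Fix a smooth convex function $\rho$ on $]-\infty,0]$ that vanishes for $x\leq-1$
and has $\rho(0)=1$. Define the continuous function
\[
\zeta(x)=\begin{cases}Z(-T,x_0+x)\,e^{h\rho(x/R)}&\text{if }x\leq0,\\
1&\text{if }x\geq0,\end{cases}
\]
and take $u(0,\cdot)=-(\ln\zeta)'$. This is \eqref{data}, with
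\[
\phi_T(x)=-\partial_x\ln Z(-T,x_0+x)-b-\frac hR\,\rho'(x/R).
\]
By \eqref{cumulants}, $\phi_T$ is nonincreasing and tends to zero in every
$\mathcal C^k$. This proves (i). For large $T$, the function $u(0,\cdot)$ is
nonincreasing on $\R$, with values in $[0,b+1]$.

Let $\zeta^n_j$ solve \eqref{linear} on the integer grid, with
$\zeta^0_j=\zeta(j)$. The cell averages of $u(0,\cdot)$ are
$\ln(\zeta^0_{j-1}/\zeta^0_j)$, so Lemma \ref{lax} gives
$u^n_j=\ln(\zeta^n_{j-1}/\zeta^n_j)$. The inequalities
$\zeta^n_j\leq\zeta^n_{j-1}\leq e^{b+1}\zeta^n_j$ are preserved by
\eqref{linear}, hence $0\leq u^n_j\leq b+1$.

\begin{lemma}\label{attract}
There is $\kappa<1$, independent of $T$, such that
\[
\sum_j\big|u^n_j-U(n-T,x_0+j)\big|\leq C\,T\kappa^n\qquad\text{for all }n\geq0 .
\]
\end{lemma}

\begin{proof}
Put $Z^n_j=Z(n-T,x_0+j)$ and $z^n_j=1+Z^n_j$. By \eqref{cumulants} the ratios
$Z^n_{j-1}/Z^n_j$ lie in $[e^b,e^{b+1}]$. Since the square root is strictly
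concave, there is $\kappa\in\,]0,1[$ such that
\begin{equation}\label{concave}
\mu\sqrt{Z^n_{j-1}}+\nu\sqrt{Z^n_j}\leq\kappa\sqrt{Z^{n+1}_j}\,.
\end{equation}
We claim that
\begin{equation}\label{claim}
\zeta^n_j\geq\tfrac12z^n_j,\qquad |\zeta^n_j-z^n_j|\leq T\kappa^n\sqrt{Z^n_j}\,.
\end{equation}
By \eqref{linear} and \eqref{concave} it is enough to check this for $n=0$.
If $j\geq0$, then $\zeta^0_j=1\geq Z^0_j$ and both bounds hold. If $j<0$, then
$\zeta^0_j\geq Z^0_j>1$, which gives the first bound. For the second, note that
$|\zeta^0_j-z^0_j|$ equals $1$ when $j\leq-R$, and is at most
$2e^{(b+1)(R+1)}\leq T$ when $-R<j<0$.

From \eqref{claim} we obtain
\[
|\ln\zeta^n_j-\ln z^n_j|\leq\frac{2\,|\zeta^n_j-z^n_j|}{z^n_j}
\leq2T\kappa^n\min\big\{(Z^n_j)^{1/2},(Z^n_j)^{-1/2}\big\}.
\]
As $Z^n_{j-1}\geq e^bZ^n_j$, the sum of these minima over $j$ is bounded by two
geometric series with ratio $e^{-b/2}$. Taking differences in $j$ proves the lemma.
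\end{proof}

Formula \eqref{duhamel} also represents $v^T_j-v^T_{j-1}$, with $u^{T-s}$ in
place of $U(-s,\cdot)$. Subtracting the two formulas and using
\eqref{kernelbound} and Lemma \ref{attract}, we get
\[
\sum_j\big|v^T_j-v^T_{j-1}-W(x_0+j)\big|
\leq C\sum_{n=0}^{T-1}\frac{T\kappa^n}{T-n}
\leq C\sum_{n\geq0}(n+1)\kappa^n=O(1).
\]
If $x_0+j\in I_T$ and $T$ is large, then $\sqrt T\leq X_T-j\leq T/2$.
Hence (iii) follows from Lemma \ref{lower}, with $c=c_0/2$.

\subsection{The inviscid solution}

In the entropy solution of \eqref{system}, $u$ is the entropy solution of the
scalar law, and the linear equation gives
\begin{equation}\label{vexact}
v(t,x)=-\partial_x\int_0^tg\big(u(\tau,x-\lambda(t-\tau))\big)\,d\tau .
\end{equation}
We prove (ii) for all nonincreasing $u(0,\cdot)$ with values in $[0,b+1]$, by
the usual interaction estimate \cite{Glimm,Book}.

Suppose first that $u(0,\cdot)$ is a step function. Then $u$ consists of finitely
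many shocks, which merge when they meet. Across a shock with states $u_1>u_2$,
the left value of $v$ exceeds the right value by
\[
(u_1-u_2)\,Q(u_1,u_2),\qquad
Q(u_1,u_2):=\frac{g(u_1)-g(u_2)}{f(u_1)-f(u_2)-\lambda(u_1-u_2)}\,.
\]
The function $Q$ is Lipschitz on $[0,b+1]^2$, since $f'-\lambda\geq\mu-\lambda>0$.
All other jumps of $v$ are contacts, which travel with speed $\lambda$ and keep
their size. The shocks, and the contacts issuing from $t=0$, thus carry a
bounded variation. When shocks $(u_1,u_2)$ and $(u_2,u_3)$ merge, the new
contact has size
\begin{multline*}
\big|(u_1-u_2)[Q(u_1,u_3)-Q(u_1,u_2)]+(u_2-u_3)[Q(u_1,u_3)-Q(u_2,u_3)]\big|\\
\leq C(u_1-u_2)(u_2-u_3).
\end{multline*}
(A multiple merger counts as several successive ones.) Each merger raises the
sum of the squared shock strengths by $2(u_1-u_2)(u_2-u_3)$, and this sum never
exceeds $(b+1)^2$. So the total variation is bounded by a constant depending
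only on $f,g,\lambda,b$.

General data are ${\bf L}^1_{\rm loc}$ limits of such step functions. The
corresponding solutions $u$ converge in ${\bf L}^1_{\rm loc}$, uniformly on
bounded time intervals, by Kruzhkov's stability estimate \cite[Chapter 6]{Book}.
By \eqref{vexact}, $v(t,\cdot)$ converges in distributions. The bound persists by
lower semicontinuity, and Theorem \ref{main} is proved.

\section{Concluding remarks}\label{remarks}

\noindent{\bf 1. The hypothesis on $g$.}
Let $\sigma=p/q$ in lowest terms. Assumption (A) of \cite{BJB} requires that a
periodic function of the form
\[
\Pi(z)=\int_\R(2\tau^2-1)e^{-\tau^2}\int_0^b g'(u)\,
(\!(q\,\Phi^{-1}(u)+z+\alpha\tau+\alpha')\!)\,du\,d\tau
\]
be not identically zero. Here $(\!(\cdot)\!)$ is the fractional part,
$\alpha\neq0$ and $\alpha'$ are constants, and we have used that the offset of
the level curve with value $u$ is $\Phi^{-1}(u)$ plus a constant. The Fourier
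transform of $(2\tau^2-1)e^{-\tau^2}$ vanishes only at the origin, and no Fourier
coefficient of the fractional part vanishes. So $\Pi$ has mean zero, and for
$k\neq0$ its $k$-th Fourier coefficient is a nonzero multiple of
\[
\int_0^bg'(u)\,e^{2\pi i kq\,\Phi^{-1}(u)}\,du .
\]
This is $-\widehat g$ with $m=kq$. Thus (A) and (R) are equivalent.

\medskip\noindent{\bf 2. Small data.}
Take $g(u)=e^u$. Then $g(\Phi(y))=1+(e^b-1)/(1+e^{by})$, and Euler's beta
integral gives, for every $m\neq0$,
\[
\widehat g=-(e^b-1)\int_0^\infty\frac{\tau^{2\pi i m/b}}{(1+\tau)^2}\,d\tau
=-(e^b-1)\,\frac{2\pi^2m/b}{\sinh(2\pi^2m/b)}\neq0 .
\]
Hence (R) holds whenever $f(b)/b$ is rational, which happens for arbitrarily
small $b$. For this one system, therefore, data with arbitrarily small total
variation produce Godunov approximations with arbitrarily large total variation.

Some condition on $g$ is needed, since $v\equiv0$ if $g$ is constant. However,
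$\widehat g$ is linear in $g$ and there are countably many rational speeds.
For any smooth $g$, the flux $g(u)+\delta e^u$ thus satisfies (R) at all rational
speeds, for all but countably many $\delta$. Since only values
$0\leq u\leq b+1$ occur, one may also give $g$ compact support, and modify $f$ so
that $\lambda<f'<1$ on the whole line.

\medskip\noindent{\bf 3. Instability in ${\bf L}^1$.}
As in \cite{BJB}, compare the Godunov solution of Theorem \ref{main} with its
translate by one cell. Their $\ell^1$ distance is the total variation of the
solution. It is at most $b+1$ initially and at least $c\ln T$ after $T$ steps,
so the scheme satisfies no uniform ${\bf L}^1$ Lipschitz estimate.

\medskip
Our argument does not recover the pointwise description of the oscillating tail
obtained in \cite{BJB}. Like the original proof, it does not exclude convergence
of the scheme.

\section{Appendix}

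\paragraph{The discrete Green's function}
Recall that $A^s_k$ is the kernel of $P^{s-1}D^2$. Set $n=s+1$,
$a=\sqrt{\lambda(1-\lambda)}$ and $\xi_k=(k-\lambda n)/(a\sqrt n)$.

\begin{lemma}\label{kernel}
For all $s\geq1$ one has $\sum_k|A^s_k|\leq C/s$. Moreover, let $\omega\in\R$ and
let $|F_s(k)|\leq1$. If $F_s(k)-e^{-i\omega\xi_k}\to0$ along a sequence
$s\to\infty$, uniformly for $\xi_k$ in bounded sets, then along that sequence
\[
s\sum_kA^s_k\,F_s(k)\to-a^{-2}\omega^2e^{-\omega^2/2}.
\]
\end{lemma}

\begin{proof}
The kernel of $P^n=(I-\lambda D)^n$ is the binomial distribution
$K^n_k=\binom nk\lambda^k(1-\lambda)^{n-k}$. Since
$\partial_\lambda^2P^n=ns\,P^{s-1}D^2$, we have
\[
sA^s_k=\frac1n\,\partial_\lambda^2K^n_k
=\frac{K^n_k}{a^2}\Big(\xi_k^2-1-\frac{1-2\lambda}{a\sqrt n}\,\xi_k\Big),
\]
the familiar expression in terms of the second Krawtchouk polynomial.
Under the distribution $K^n_k$, the variable $\xi_k$ has variance $1$ and a fourth
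moment bounded uniformly in $n$. This proves the first assertion. It also shows
that the terms with $|\xi_k|>M\geq 1$ contribute $O(M^{-2})$ to
$s\sum_k|A^s_k|$. On $|\xi_k|\leq M$ we apply the de Moivre--Laplace theorem, and
then let $M\to\infty$. The limit is
\[
\frac1{a^2\sqrt{2\pi}}\int_\R(\xi^2-1)\,e^{-i\omega\xi}e^{-\xi^2/2}\,d\xi
=-a^{-2}\omega^2e^{-\omega^2/2}.\qedhere
\]
\end{proof}

\end{document}
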